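# The exact rate of convergence to equilibrium for degenerate linear Boltzmann equations on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conservative linear kinetic equations on the torus whose collision frequency may degenerate in position, in velocity, or in both. Let $\mathcal V(t)$ be the solution semigroup in $L^1$, $\Pi$ the projection on the equilibrium, and $U(t)$ the explicit semigroup of transport with absorption. We prove that
$$\mathcal V(t)=\Pi+(I-\Pi)U(t)(I-\Pi)+\text{lower order terms}.$$
This gives exact asymptotics for the distance to equilibrium, and a necessary and sufficient condition for each algebraic rate. It extends a theorem of Lods and Mokhtar-Kharroubi to measurable, space-dependent kernels, and replaces their upper bound by an expansion. For cross-sections $\sigma(x)$ that vanish on part of the torus, we prove the upper bound $t^{-1/2}$ in $L^2$ that matches the lower bound of Bernard and Salvarani, and we compute the constant.

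## 1. Introduction

### 1.1 Setting

Let $m$ be a nonzero $\sigma$-finite Borel measure on a Borel set $V\subset\mathbb R^d$. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $E=\mathbb T^d\times V$. Let $X$ be the real space $L^1(E,dx\,m(dv))$, with norm $\|\cdot\|$, and write $\langle f\rangle=\int f$. A *density* is a function $f\ge0$ with $\langle f\rangle=1$. We consider
$$\partial_tf+v\cdot\nabla_xf+\sigma f=Kf,\qquad Kf(x,v)=\int_Vk(x,v,w)f(x,w)\,m(dw),\tag{1.1}$$
where $k\ge0$ is a Borel function and $\sigma(x,w)=\int k(x,v,w)\,m(dv)$ is bounded. The solutions form a positive, mass-preserving $C_0$-semigroup $\mathcal V(t)$ on $X$. Define
$$S_t(x,v)=\exp\Big(-\int_0^t\sigma(x+sv,v)\,ds\Big),\qquad U(t)f(x,v)=(S_tf)(x-tv,v).$$
Thus $S_t$ is the probability of flying for a time $t$ without collision, and $\|U(t)f\|=\int S_t|f|$.

When $\mathcal V$ has an invariant density $\Psi$, we put
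$$\Pi f=\langle f\rangle\Psi,\qquad h(t)=\int S_t\Psi,\qquad \mathcal R(t)=\mathcal V(t)-\Pi-(I-\Pi)U(t)(I-\Pi).$$

### 1.2 Previous results

Exponential convergence is characterized by a geometric control condition on $\sigma$ [BS2, MK1, HL]; see [EM, DHHM] for quantitative versions. When that condition fails, convergence without a rate is treated in [HL, MK2]. The best results we know on rates in this case are the following.

**Kernels independent of $x$.** Lods and Mokhtar-Kharroubi [LMK, Theorem 1.7] assume that $K$ is weakly compact on $L^1(V)$, that $\mathcal V$ is irreducible, and that for an integer $N_0\ge1$
$$\int k(v,w)\,\sigma(v)^{-N_0}\,m(dv)\le C\sigma(w).\tag{1.2}$$
They also assume that $m$ has a Lebesgue density, and impose bounds on first derivatives of this density and of $k$. They prove
$$\|\mathcal V(t)f-\Pi f\|=o(t^{1-N_0})\qquad\text{if }\int\sigma^{-N_0}|f|<\infty.\tag{1.3}$$
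The $o(1)$ factor is estimated only through the modulus of continuity of an implicitly defined function. They leave space-dependent kernels open.

Earlier, Komorowski [Ko] obtained $O(t^{-a})$ for kernels with $\Psi=1$, $k(v,w)\le C\sigma(v)\sigma(w)$ and $\int\sigma^{-a}dm<\infty$. His data must have an absolutely convergent Fourier series in $x$, in a weighted norm.

**Cross-sections $\sigma(x)$ vanishing on part of the torus.** Bernard and Salvarani [BS1] gave an example in which the $L^2$ rate for bounded data cannot be better than $t^{-1/2}$. They suggested that the distribution of the forward exit time determines the rate. Simulations of De Vuyst and Salvarani [DS] suggest that $t^{-1/2}$ is attained. We know of no earlier proof of a matching upper bound.

**General methods.** Drift conditions give upper bounds [DFG] and lower bounds [BM] on subgeometric rates for Markov processes. Bernou [Be] obtained algebraic rates in this way in bounded domains with diffusive walls. These methods give orders of magnitude, but not a leading term.

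### 1.3 Results

We use three hypotheses.

**(H1)** The measure $m$ vanishes on affine hyperplanes. For every $\varepsilon>0$ there are $L<\infty$ and $W\subset V$ with $m(W)<\infty$ such that
$$\int\big(k(x,v,w)-L\mathbf 1_W(v)\big)_+\,m(dv)\le\varepsilon\quad\text{for a.e. }(x,w).$$

**(H2)** $\mathcal V$ is irreducible: it leaves no subspace $L^1(\Omega)$ invariant other than $\{0\}$ and $X$.

**(H3)** $\omega(t)\to0$ as $t\to\infty$, where $\omega(t)\in[0,1]$ is the least constant such that
$$\int k(x,v,w)S_t(x,v)\,m(dv)\le\omega(t)\,\sigma(x,w)\quad\text{for a.e. }(x,w).$$

If $k$ is independent of $x$, the condition on $k$ in (H1) is weak compactness of $K$ on $L^1(V)$, and (H3) is Assumption 1.1(3) of [LMK].

A *gauge* is a nonincreasing function $H:[0,\infty)\to(0,\infty)$ that tends to $0$ and satisfies $H(t)\le CH(2t)$. We measure the convergence by
$$\Delta(t)=\sup_{|f|\le\Psi}\|\mathcal V(t)f-\Pi f\|.$$
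The first theorem needs no moment condition such as (1.2).

**Theorem 1.** *Assume (H1)–(H3), and that $\mathcal V$ has an invariant density $\Psi$.*

*(a) Let $H$ be a gauge with $h=O(H)$. As $t\to\infty$, uniformly over $|f|\le\Psi$ and with $g=f-\Pi f$,*
$$\|\mathcal R(t)f\|=o(H(t)),\qquad \|\mathcal V(t)f-\Pi f\|=\int S_t|g|+\Big|\int S_tg\Big|+o(H(t)).$$
*Moreover $\Delta(t)=4h(t)+o(H(t))$. In particular $\Delta(t)\sim4h(t)$ whenever $h(t)\le Ch(2t)$.*

*(b) For every gauge $H$, we have $\Delta=O(H)$ if and only if $h=O(H)$.*

For the second theorem, let $\tau_0=1$ and $\tau_s=\int_0^\infty st^{s-1}S_t\,dt$ for $s>0$. This is the $s$-th moment of the free flight time, and $t^sS_t\le\tau_s$. Put
$$\|f\|_s=\int(1+\tau_s)|f|,\qquad [f]_s=\|f\|_s+\sup_{t>0}t^{s+1}\|\sigma U(t)f\|.$$
We always have $[f]_s\le C\|f\|_{s+1}$. If $\sigma$ is independent of $x$, then $\tau_s=\Gamma(s+1)\sigma^{-s}$ and $[f]_s\le C\|f\|_s$. The general form of (1.2), which implies (H3), is

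**(M$_p$)** $\displaystyle\int k(x,v,w)\,\tau_p(x,v)\,m(dv)\le C\sigma(x,w)$ for a.e. $(x,w)$.

**Theorem 2.** *Assume (H1), (H2) and (M$_p$) for a real $p\ge1$. Then there is a unique invariant density $\Psi$, and $\|\Psi\|_{p-1}<\infty$. The following bounds hold for $t\ge1$.*

*(a) Suppose $0\le s\le p-1$, or else $0\le s\le p$ and $\langle f\rangle=0$. If $\|f\|_s<\infty$, then*
$$\|\mathcal V(t)f-\Pi f\|\le Ct^{-s}\|f\|_s\qquad\text{and}\qquad\|\mathcal V(t)f-\Pi f\|=o(t^{-s}).$$

*(b) If $p>1$ and $0\le s\le p-1$, then $\|\mathcal R(t)f\|\le Ct^{-s-\min(1,p-1)}[f]_s$.*

*(c) If $p>1$ and $\|f\|_p<\infty$, then with $p_*=\min(p,2p-2)$,*
$$\big\|\mathcal V(t)f-\langle f\rangle\big(\Psi+h(t)\Psi-U(t)\Psi\big)\big\|\le Ct^{-p_*}\|f\|_p,$$
$$\|\mathcal V(t)f-\Pi f\|=(2+o(1))\,|\langle f\rangle|\,h(t)+O(t^{-p_*}).$$

The hypotheses of [LMK] imply those of Theorem 2 with $p=N_0$. The theorem improves (1.3) in four ways.

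- The kernel may depend on $x$. No derivatives are needed, $m$ may be singular, and $p$ need not be an integer.
- The rate $o(t^{1-N_0})$ holds with the weight $\sigma^{1-N_0}$ in place of $\sigma^{-N_0}$.
- With the weight $\sigma^{-N_0}$ and zero mass, the rate is $o(t^{-N_0})$.
- For $N_0\ge2$ and data as in (1.3), the error is identified up to a term one full power smaller:
$$\mathcal V(t)f-\Pi f=\langle f\rangle\big(h(t)\Psi-U(t)\Psi\big)+O(t^{-N_0}).$$

In the setting of [LMK] with $N_0\ge2$, part (b) also gives $\|\mathcal R(t)\|_{X\to X}\le C/t$, with no weight at all.

*Example.* Let $m$ be the uniform probability on the unit ball, $\sigma(v)=|v|^{d/\alpha}$ with $\alpha>0$, and $k(v,w)=\sigma(v)\sigma(w)/\int\sigma\,dm$. Then $\Psi=1$, $h(t)\sim\Gamma(1+\alpha)t^{-\alpha}$, and (M$_p$) holds exactly for $p<1+\alpha$. Taking $p$ close to $1+\alpha$ in (c), every density $f\le C\sigma$ satisfies
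$$\|\mathcal V(t)f-1\|\sim2\,\Gamma(1+\alpha)\,t^{-\alpha}.$$
Here (1.3) has the exponent $\lceil\alpha\rceil-1$, and [Ko] reaches the exponents below $\alpha$. The example also shows that the bound $s\le p-1$ in (a) cannot be relaxed for data of nonzero mass.

For the third theorem, let $d\ge2$. Let $m$ be a rotation-invariant probability measure on $V=\mathbb R^d$ with $\int|v|^{-1}m(dv)<\infty$. Examples are the uniform measures on a sphere or a ball, and the Maxwellian. Let
$$k(x,v,w)=\sigma(x)k_0(v,w),\qquad 0<k_0\le C,\qquad\int k_0(v,w)\,m(dv)=\int k_0(v,w)\,m(dw)=1,\tag{1.4}$$
where $\sigma\ge0$ is any bounded Borel function on $\mathbb T^d$ that is not a.e. zero.

Let $\mathcal P$ contain one vector from each pair $\pm\zeta$ of primitive vectors of $\mathbb Z^d$. For $\zeta\in\mathcal P$, a *$\zeta$-corridor* is a maximal open slab $\{a<\zeta\cdot x<b\}\subset\mathbb R^d$ on which the periodic function $\sigma$ vanishes a.e. Let $\lambda_\zeta(x)$ be the Euclidean width of the $\zeta$-corridor containing $x$, or $0$ if there is none. Let $\rho_\zeta$ be the uniform probability on $\mathbb S^{d-1}\cap\zeta^\perp$. Define a measure $\Lambda$ on $E$ by
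$$\int\phi\,d\Lambda=c_d\sum_{\zeta\in\mathcal P}\iiint\lambda_\zeta(x)\,\phi(x,|v|e)\,dx\,\rho_\zeta(de)\,\frac{m(dv)}{|v|},\qquad c_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}.$$

**Theorem 3.** *In the setting (1.4), the measure $\Lambda$ is finite and $t\Delta(t)\to4\Lambda(E)$. For $1\le q<\infty$,*
$$\|\mathcal V(t)f-\langle f\rangle\|_{L^q}\le Ct^{-1/q}\|f\|_{L^\infty}.$$
*If $f$ is bounded and continuous and $g=f-\langle f\rangle$, then*
$$t\,\|\mathcal V(t)g\|_{L^1}\to\int|g|\,d\Lambda+\Big|\int g\,d\Lambda\Big|,\qquad t\,\|\mathcal V(t)g\|_{L^q}^q\to\int|g|^q\,d\Lambda\quad(1<q<\infty).$$

So the $L^2$ rate $t^{-1/2}$ holds for every nonzero $\sigma$, and it is attained as soon as there is a corridor. The limits depend on the kernel only through the zero set of $\sigma$. For instance, if $m$ is uniform on the unit sphere and $\{\sigma>0\}$ is a ball of radius $r<1/2$, then
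$$\Lambda(E)=c_d\sum_{\zeta\in\mathcal P}|\zeta|^{-1}(1-2r|\zeta|)_+^2.$$

Throughout, $C$ denotes constants independent of $f$ and $t$. They come from a compactness argument and are not explicit. We do not identify the leading term when $h$ decays faster than every power.

### 1.4 Method

We reduce the problem to a scalar renewal equation by the splitting technique of Nummelin and Athreya–Ney; see [Nu]. We treat that equation with Wiener's lemma, in the tradition of Rogozin [Ro]. Once the moments of the regeneration time are bounded, Theorem 2(a) is an estimate of a classical type [Nu]. Correction terms given by the tail of a return time appear in the work of Sarig [Sa] and Gouëzel [Go] on decay of correlations.

The regeneration time here is an artificial object. The main step is to show that a long regeneration cycle consists, to leading order, of a single free flight. This replaces the regeneration time by the explicit quantity $S_t$.

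Lemma 2.1 is a variant of compactness results in [MK1]. The use of Fourier series for free path lengths in Section 7 goes back to [BGW]. Corridor sums for hard obstacles appear in [De, NSV].

## 2. A minorization

In Sections 2–6 we assume (H1)–(H3). We use two theorems of Dunford and Pettis.

- A set $\mathcal A\subset X$ is relatively weakly compact if and only if, for every $\varepsilon>0$, there is $0\le g\in X$ with $\|(|f|-g)_+\|\le\varepsilon$ for all $f\in\mathcal A$. In particular, weak compactness of operators passes to norm limits, and from $A'$ to $A$ when $0\le A\le A'$.
- A weakly compact operator on $X$ is an integral operator.

Recall the Dyson–Phillips series $\mathcal V(t)=\sum_{n\ge0}U_n(t)$, where
$$U_n(t)=\int_{t_i\ge0,\ t_0+\dots+t_n=t}U(t_n)KU(t_{n-1})\cdots KU(t_0)\,dt_1\cdots dt_n.$$
It converges in operator norm. Put $D_r(t)=\sum_{n\ge r}U_n(t)$. From $U_n(t+t')=\sum_iU_i(t)U_{n-i}(t')$ we get
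$$D_r(t)D_{r'}(t')\le D_{r+r'}(t+t').\tag{2.1}$$

**Lemma 2.1.** *$D_{d+2}(t)$ is weakly compact for every $t$.*

*Proof.* It suffices to treat $U_n(t)$ for $n\ge d+2$. By (H1), replacing the kernel of $K$ by $\min(k,L\mathbf 1_W(v))$, while keeping $U$, changes $U_n(t)$ by an arbitrarily small amount in norm. The modified operator is dominated by $L^nJ$, where
$$Jf(x,v)=\mathbf 1_W(v)\int f\Big(x-t_nv-\sum_{i=1}^{n-1}t_iv_i-t_0w,\,w\Big)\,m(dw)\prod_{i=1}^{n-1}m(dv_i)\,dt_1\cdots dt_n.$$
The integral is over $w\in V$, $v_i\in W$ and the same simplex.

Since $m$ vanishes on affine hyperplanes, $v_1,\dots,v_{d+1}$ are affinely independent for a.e. choice. For such a choice, the linear map
$$(t_1,\dots,t_{n-1})\mapsto\Big(\sum_{i=1}^{n-1}t_i,\ \sum_{i=1}^{n-1}t_iv_i\Big)$$
is onto $\mathbb R^{1+d}$. Hence the image of the finite measure $\prod_{i=1}^{n-1}dt_i\,m(dv_i)$, taken on $\{t_i\ge0,\ \sum t_i\le t\}\times W^{n-1}$, has a density $\gamma\in L^1([0,t]\times\mathbb T^d)$. Therefore
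$$Jf(x,v)=\mathbf 1_W(v)\int_0^t\!\int_0^{t-r}\!\!\int_{\mathbb T^d}\!\int_V\gamma(r,y)\,f\big(x-sv-y-(t-r-s)w,\,w\big)\,m(dw)\,dy\,ds\,dr.$$
For any integrable $\gamma$, this formula defines an operator of norm at most $t\,m(W)\|\gamma\|_{L^1}$. For bounded $\gamma$ it gives $|Jf|\le t^2\|\gamma\|_\infty\|f\|\mathbf 1_W$, so the operator is weakly compact. Truncating $\gamma$ finishes the proof. ∎

**Lemma 2.2.** *$S_t\to0$ a.e. as $t\to\infty$.*

*Proof.* Let $S_\infty=\lim S_t$. The set $\Omega=\{S_\infty=0\}$ is invariant under the free flow. By (H3), $\int S_\infty Kf=0$ for $f\ge0$, so $K$ maps $X$ into $L^1(\Omega)$. Thus $L^1(\Omega)$ is invariant under $\mathcal V$, and $\Omega$ is null or conull.

If $\Omega$ were null, then $K=0$ and every $L^1(\mathbb T^d\times W)$ would be invariant. This contradicts (H2), because $m$ has no atoms. ∎

**Lemma 2.3.** *There are $t_*>0$, a density $\nu$ and a nonzero positive functional $\ell\in X^*$ such that*
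$$(\mathcal V(t_*)-U(t_*))f\ge\ell(f)\,\nu\qquad(f\ge0).\tag{2.2}$$
*Moreover, for each nonzero $f\ge0$, we have $\ell(\mathcal V(t)f)>0$ for all large $t$.*

*Proof.* If $f\ge0$ is nonzero, then $\|D_1(t)f\|=\|f\|-\|U(t)f\|>0$ for large $t$, by Lemma 2.2. Applying this $2(d+2)$ times and using (2.1), we find $t_1,t_2$ with $D_{d+2}(t_2)D_{d+2}(t_1)\ne0$. By Lemma 2.1, $D_{d+2}(t_i)$ has a kernel $r_i\ge0$.

Consequently there are $c>0$ and a set $F\subset E$ of finite measure with the following property. The functions
$$\alpha(z)=\mathbf 1_{\{z'\in F:\ r_1(z',z)>c\}},\qquad\beta(z'')=\mathbf 1_{\{z'\in F:\ r_2(z'',z')>c\}}$$
have positive scalar product in $L^2(F)$ for a set of $(z,z'')\in F^2$ of positive measure.

The maps $\alpha,\beta:F\to L^2(F)$ are measurable and $L^2(F)$ is separable, so almost all their values lie in their essential ranges. Choose points of the two essential ranges with positive scalar product, and let $F_1,F_2$ be the preimages of small balls around them. These sets have positive measure, and the scalar product is at least some $c'>0$ on $F_1\times F_2$. So for $f\ge0$,
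$$D_1(t_1+t_2)f\ge D_{d+2}(t_2)D_{d+2}(t_1)f\ge c^2c'\,\mathbf 1_{F_2}\int_{F_1}f.$$
This is (2.2).

The set $\{f:\ell(\mathcal V(t)|f|)=0\text{ for all }t\ge0\}$ is a proper closed invariant ideal, so it is $\{0\}$ by (H2). In particular the open set $\mathcal I=\{t>0:\ell(\mathcal V(t)\nu)>0\}$ is nonempty. By (2.2),
$$\ell(\mathcal V(t'+t_*+t)f)\ge\ell(\mathcal V(t')\nu)\,\ell(\mathcal V(t)f)\qquad(f\ge0).$$
Taking $f=\nu$ shows that the open set $t_*+\mathcal I$ is closed under addition, so it contains a half-line. The same inequality then gives the last assertion. ∎

By a change of the unit of time, which affects neither the hypotheses nor the conclusions of Theorems 1 and 2, we assume $t_*=1$ in Sections 3–6.

## 3. Decomposition into free flights

Put
$$P=\mathcal V(1),\qquad U=U(1),\qquad Qf=Pf-\ell(f)\nu,\qquad B=Q-U.$$
Then $0\le B\le P-U$, and for $g\ge0$
$$\|Bg\|+\ell(g)=\|(P-U)g\|=\|g\|-\|Ug\|.\tag{3.1}$$

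**Lemma 3.1.** *For $g\ge0$ we have $\|U(t)Bg\|\le C\omega(t)\|(P-U)g\|$. Under (M$_p$), also $\|(P-U)g\|_p\le C\|(P-U)g\|$.*

*Proof.* Duhamel's formula gives $(P-U)g=\int_0^1U(1-r)K\mathcal V(r)g\,dr$. With $g'=\int_0^1\mathcal V(r)g\,dr$, it follows that
$$\|(P-U)g\|\ge e^{-\|\sigma\|_\infty}\|Kg'\|,\qquad\|U(t)(P-U)g\|\le\int S_tKg'\le\omega(t)\|Kg'\|.$$
This proves the first claim. Integrating against $pt^{p-1}dt$ gives $\int\tau_p(P-U)g\le\int\tau_pKg'$, which is at most $C\|Kg'\|$ by (M$_p$). ∎

For $j\ge1$ let $G_j=BU^{j-1}$ and $\ell_j(f)=\ell(U^{j-1}f)$. By (3.1) and Lemma 2.2,
$$\sum_{j>n}\big(\|G_jf\|+\ell_j(f)\big)=\|U^nf\|\qquad(f\ge0,\ n\ge0).\tag{3.2}$$
So $G=\sum_jG_j$ converges strongly to a positive contraction.

**Lemma 3.2.** *There is $\theta\in(0,1)$ such that $\|G^r\|\le C\theta^r$ for all $r\ge0$.*

*Proof.* *Step 1: $G^{d+3}$ is weakly compact.* Let $G_{(n)}=\sum_{j\le n}G_j$. Since $G_j\le D_1(j)$, the operator $G_{(n)}^{d+2}$ is weakly compact by (2.1) and Lemma 2.1. We have $G-G_{(n)}=GU^n$, and $\|U^nG\|\le C\omega(n)$ by Lemma 3.1 and (3.1). Hence
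$$G^{d+3}-G_{(n)}^{d+2}G=\sum_{i=0}^{d+1}G_{(n)}^i\,GU^n\,G^{d+2-i}$$
tends to $0$ in norm.

*Step 2: $G^nf\to0$ for $f\ge0$.* By Step 1, a subsequence of the Cesàro means of $(G^nf)_{n\ge d+3}$ converges weakly to some $g\ge0$. It satisfies $Gg=g$ and $\|g\|=\lim\|G^nf\|$. By (3.2) with $n=0$, we have $\ell_j(g)=0$ for all $j$.

Put $g_n=\sum_{j=0}^nU^jg$. Then $\ell(g_n)=0$, so
$$Pg_n=Ug_n+Bg_n\le Ug_n+Gg=g_{n+1}.$$
By induction $P^ng\le g_n$, and so $\ell(P^ng)=0$ for all $n$. Lemma 2.3 forces $g=0$.

*Step 3.* The functions $(G^*)^n\mathbf 1\le1$ decrease, and their limit is $0$ a.e. by Step 2. By Step 1 and the Dunford–Pettis criterion,
$$\|G^{n+d+3}f\|=\int(G^*)^n\mathbf 1\cdot G^{d+3}f\to0$$
uniformly over densities $f$. So some power of $G$ has norm less than $1$. ∎

For $f\ge0$ define a measure $\mathbb P_f$ on the nonempty finite sequences of positive integers by
$$\mathbb P_f\{(j_1,\dots,j_r)\}=\ell_{j_r}(G_{j_{r-1}}\cdots G_{j_1}f).$$
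By (3.2), the sequences of length $r$ have mass $\|G^{r-1}f\|-\|G^rf\|$, so the total mass is $\|f\|$. The measure is additive and monotone in $f$. We write $\mathbb E_f$ for its integral.

Let $N$ be the length of the sequence and $\xi_1,\dots,\xi_N$ its entries. Put $\xi_i=0$ for $i>N$, and $T=\sum_i\xi_i$. One may think of the $\xi_i$ as successive flight times and of $T$ as the regeneration time.

Expanding $Q^{n-1}=(U+B)^{n-1}$, and using (3.2) and $\|Qf\|=\|f\|-\ell(f)$, we get
$$\mathbb P_f(T=n)=\ell(Q^{n-1}f),\qquad\mathbb P_f(T>n)=\|Q^nf\|,\qquad\mathbb P_f(\xi_1>n)=\|U^nf\|.\tag{3.3}$$
The last identity gives $\mathbb P_f(\xi_1-1>t)\le\int S_tf$, and therefore
$$\mathbb E_f\,\xi_1^s\le C\|f\|_s.\tag{3.4}$$
Let $\mathcal F_i$ be the $\sigma$-field generated by $\xi_1,\dots,\xi_i$.

**Lemma 3.3.** *For every density $f$, every $i\ge1$, integer $r\ge0$ and real $y\ge0$,*
$$\mathbb P_f(N\ge i+r\mid\mathcal F_i)\le C\theta^r\mathbf 1_{N\ge i},\qquad\mathbb P_f(\xi_{i+1}>y\mid\mathcal F_i)\le C\omega(\lfloor y\rfloor)\mathbf 1_{N\ge i}.$$
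*Under (M$_p$), also $\mathbb E_f[\xi_{i+1}^p\mid\mathcal F_i]\le C\mathbf 1_{N\ge i}$.*

*Proof.* On $\{N<i\}\in\mathcal F_i$ the left sides vanish. Fix $j_1,\dots,j_i\ge1$ and put $g=U^{j_i-1}G_{j_{i-1}}\cdots G_{j_1}f$. The event $\{\xi_1=j_1,\dots,\xi_i=j_i\}$ has two parts. The part where $N=i$ has mass $\ell(g)$. On the part where $N>i$, the remaining sequence is distributed according to $\mathbb P_{Bg}$. So the event has mass $\|(P-U)g\|$, by (3.1).

Now
$$\mathbb P_{Bg}(N\ge r)=\|G^{r-1}Bg\|\quad(r\ge1),\qquad\mathbb P_{Bg}(\xi_1>y)=\|U^{\lfloor y\rfloor}Bg\|,\qquad\mathbb E_{Bg}\,\xi_1^p\le C\|Bg\|_p.$$
Apply Lemmas 3.1 and 3.2. ∎

For real $y\ge0$ put $N_y=\#\{i:\xi_i>y\}$, and define
$$q_n=\mathbb P_\nu(T>n),\qquad\mu=\mathbb E_\nu T=\sum_{n\ge0}q_n,\qquad a(y)=\mathbb E_\nu N_y=\sum_{i\ge0}\|U^{\lfloor y\rfloor}G^i\nu\|.$$

**Lemma 3.4.** *An invariant density exists if and only if $\mu<\infty$. It is then unique and equals $\Psi=\mu^{-1}\sum_{n\ge0}Q^n\nu$. For integers $n\ge0$,*
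$$\mu\,\mathbb P_\Psi(T>n)=\sum_{j\ge n}q_j=\mathbb E_\nu(T-n)_+,\tag{3.5}$$
$$\mu\,\mathbb P_\Psi(\xi_1>n)=\mu h(n)=\sum_{j\ge n}a(j)=\mathbb E_\nu\sum_i(\xi_i-n)_+.\tag{3.6}$$

*Proof.* If $\Psi$ is a density with $P\Psi=\Psi$, then $\Psi=Q^n\Psi+\ell(\Psi)\sum_{j<n}Q^j\nu$. Since $Q^n\Psi\to0$ by (3.3), we get $\mu<\infty$ and the stated formula.

Conversely, if $\mu<\infty$, the formula defines a $P$-invariant density, because $\sum_n\ell(Q^n\nu)=1$. Each $\mathcal V(t)\Psi$ is also a $P$-invariant density, so it equals $\Psi$.

Identity (3.5) follows from (3.3). Expanding the powers of $Q=U+B$ gives $\mu\Psi=\sum_{i,j\ge0}U^jG^i\nu$, which gives (3.6). ∎

## 4. Renewal estimates

In this section $\mu<\infty$. We first record two facts on gauges. For every gauge $H$ there is $\kappa$ such that
$$H(t/\lambda)\le C\lambda^\kappa H(t)\qquad(\lambda\ge1).\tag{4.1}$$
In particular $H(t)\ge c(1+t)^{-\kappa}$, and a bounded shift of the argument changes $H$ by a bounded factor.

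Next, let $\phi$ decrease to $0$, with $\phi(0)>0$. Then
$$\phi^H(t)=H(t)\sup_{0\le y\le t}\frac{\phi(y)}{H(y)}\tag{4.2}$$
is a gauge, and $\phi^H\ge\phi$. The doubling bound is inherited from $H$. For $t'>t$ we have $\phi^H(t')\le\max\{\phi^H(t)H(t')/H(t),\ \phi(t)\}$, which shows that $\phi^H$ decreases to $0$.

Put $\eta_n=\|P^n\nu-P^{n-1}\nu\|$ for $n\ge1$.

**Lemma 4.1.** *We have $P^n\nu\to\Psi$. If $q_n=O(A(n))$ for a gauge $A$, then $\eta_n=O(A(n))$. If $\sum nq_n<\infty$, then $\sum n\eta_n<\infty$.*

*Proof.* Let $u_0=1$ and $u_n=\ell(P^{n-1}\nu)$. The identity $P^n=Q^n+\sum_{j<n}Q^j(P-Q)P^{n-1-j}$ gives
$$P^n\nu=\sum_{j=0}^nu_{n-j}Q^j\nu.\tag{4.3}$$
Put $\delta_n=u_n-u_{n-1}$, with $u_{-1}=0$. Then $\eta\le|\delta|*q$. Taking masses in (4.3) shows that $\delta*q=\mathbb 1$, the unit for convolution.

The generating functions therefore satisfy
$$(1-z)\hat q(z)=1-\mathbb E_\nu z^T,\qquad \hat u(z)=(1-\mathbb E_\nu z^T)^{-1}.$$
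By Lemma 2.3, $u_n>0$ for all large $n$, so the possible values of $T$ have greatest common divisor $1$. Since also $\hat q(1)=\mu$, the function $\hat q$ has no zero in $|z|\le1$. By Wiener's lemma, $\hat\delta=1/\hat q$ has summable coefficients. Hence $u_n\to1/\mu$, and (4.3) gives $P^n\nu\to\Psi$.

Differentiating $\hat\delta=1/\hat q$ gives $(n\delta_n)=-\delta*\delta*(nq_n)$. This proves the last assertion.

For the second assertion, note that the summable sequences that are $O(A(n))$ are closed under convolution. Choose a finitely supported $b$ with $\|\delta-b\|_{\ell^1}\le1/(2\mu)$, and put
$$e=\mathbb 1-b*q=(\delta-b)*q.$$
Then $e_n=O(A(n))$, $\|e\|_{\ell^1}\le1/2$, and $\delta=b*\sum_{r\ge0}e^{*r}$. If $r$ indices add up to $n$, one of them is at least $n/r$. So for $r\ge1$,
$$|(e^{*r})_n|\le Cr2^{-r}A(n/r)\le Cr^{1+\kappa}2^{-r}A(n).$$
Summing over $r$ gives $\delta_n=O(A(n))$, and then $\eta_n=O(A(n))$. ∎

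**Lemma 4.2.** *Let $f\in X$, $g=f-\Pi f$ and $\mathbb P=\mathbb P_{|g|}$. For an integer $n\ge1$ and $n\le t<n+1$,*
$$\begin{aligned}\|\mathcal R(t)f\|\le{}&2\,\mathbb P(\xi_1\le n<T)+2\,\mathbb P(\xi_1=n+1)+\mathbb P(\xi_1>n)\,\|P^n\nu-\Psi\|\\&+\sup_{i>n/2}\eta_i\sum_{j\le n}j\,\mathbb P(T=j)+\sup_{j>n/2}\mathbb P(T=j)\sum_{i\le n}i\eta_i.\end{aligned}\tag{4.4}$$

*Proof.* We have $\mathcal R(t)f=(I-\Pi)(\mathcal V(t)-U(t))g$. With $r=t-n$, this gives
$$\mathcal R(t)f=\mathcal V(r)\mathcal R(n)f+(I-\Pi)(\mathcal V(r)-U(r))U^ng.$$
The last term has norm at most $2(\|U^ng\|-\|U^{n+1}g\|)=2\,\mathbb P(\xi_1=n+1)$.

To estimate $\mathcal R(n)f$, we use the identity, valid for all $g\in X$,
$$P^ng=Q^ng+\sum_{j=1}^nc_jP^{n-j}\nu,\qquad c_j=\ell(Q^{j-1}g).\tag{4.5}$$
Here $|c_j|\le\mathbb P(T=j)$. Since $\langle g\rangle=0$, taking masses gives $\sum_{j\le n}c_j=-\langle Q^ng\rangle$. So, with $g'=(Q^n-U^n)g$,
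$$\mathcal R(n)f=g'-\langle g'\rangle P^n\nu-\langle U^ng\rangle(P^n\nu-\Psi)+\sum_{j=1}^nc_j(P^{n-j}\nu-P^n\nu).$$
Since $Q^n\ge U^n$, (3.3) gives $\|g'\|\le\mathbb P(\xi_1\le n<T)$.

The last sum has norm at most $\sum\eta_i\,\mathbb P(T=j)$, taken over $1\le i,j\le n$ with $i+j>n$. In each term one index exceeds $n/2$. For given $j$ there are $j$ admissible values of $i$, and symmetrically. This gives the last two terms of (4.4). ∎

The next lemma computes the norm of the main term.

**Lemma 4.3.** *As $t\to\infty$, uniformly over $|g|\le2\Psi$,*
$$\|(I-\Pi)U(t)g\|=\int S_t|g|+\Big|\int S_tg\Big|+o(h(t))+O(e^{-\sqrt t}).$$
*The supremum of this quantity over $g=f-\Pi f$ with $|f|\le\Psi$ is $(4+o(1))h(t)+O(e^{-\sqrt t})$.*

*Proof.* By Birkhoff's theorem, applied for each $v$, the two averages $\frac1t\int_0^t\sigma(x\pm sv,v)\,ds$ converge a.e. to the same limit. On the invariant set where this limit vanishes, $\sigma=0$ a.e., hence $S_t=1$ a.e. By Lemma 2.2 this set is null.

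Let $E_t^\pm$ be the sets where the respective averages are less than $t^{-1/2}$. Their indicators tend to $0$ a.e., so $\int_{E_t^\pm}\Psi\to0$.

The part of $U(t)g$ outside $E_t^-$ has norm at most $2e^{-\sqrt t}$. The part of $\Pi U(t)g=(\int S_tg)\Psi$ inside $E_t^-$ has norm $o(h(t))$. Up to these errors the two functions have disjoint supports. This proves the first claim.

The upper bound in the second claim follows from $|g|\le2\Psi$. For the lower bound take $f=(2\cdot\mathbf 1_{E_t^+}-1)\Psi$. Then $g=2\big(\mathbf 1_{E_t^+}-\int_{E_t^+}\Psi\big)\Psi$, and $\int S_tg=(2+o(1))h(t)+O(e^{-\sqrt t})$. ∎

## 5. Proof of Theorem 1

Let $H$ be a gauge with $h=O(H)$. Then $A(y)=H(y)/(1+y)$ is also a gauge. By (3.6), $\int_y^\infty a\le CH(y)$ for all $y\ge0$. Since $a$ is bounded and nonincreasing, and $a(y)\le\frac2y\int_{y/2}^\infty a$, we get
$$a(y)\le CA(y).\tag{5.1}$$

**Lemma 5.1.** *We have $q_n=O(A(n))$ and $\mathbb P_\Psi(\xi_1\le n<T)=o(H(n))$.*

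*Proof.* Suppose $N_y\ge r$, and let $i$ be the first index with $\xi_i>y$. Then $N\ge i+r-1$. So Lemma 3.3 gives, for $r\ge1$,
$$\mathbb P_\nu(N_y\ge r)\le\sum_i\mathbb P_\nu(\xi_i>y,\ N\ge i+r-1)\le C\theta^ra(y).\tag{5.2}$$
For $r\ge2$ we use the first two such indices $i<j$, and apply Lemma 3.3 three times:
$$\begin{aligned}\mathbb P_\nu(N_y\ge r)&\le C\theta^r\sum_{i<j}\mathbb P_\nu(\xi_i>y,\ \xi_j>y)\\&\le C\theta^r\omega(\lfloor y\rfloor)\sum_{i<j}\mathbb P_\nu(\xi_i>y,\ N\ge j-1)\le C\theta^r\omega(\lfloor y\rfloor)\,a(y).\end{aligned}\tag{5.3}$$

Let $\xi_{(1)}\ge\xi_{(2)}\ge\cdots$ be the entries in decreasing order, so that $\{\xi_{(r)}>y\}=\{N_y\ge r\}$. Since $\sum_r1/(2r^2)<1$, the event $T>n$ forces $\xi_{(r)}>n/(2r^2)$ for some $r$. By (5.2), (5.1) and (4.1),
$$q_n\le C\sum_r\theta^rA\big(n/(2r^2)\big)\le CA(n).$$

Now let $Y=T-\xi_{(1)}$ and $y_r=y/(2r^2)$. We have $(Y-y)_+\le\sum_{r\ge2}(\xi_{(r)}-y_r)_+$. By (5.3) and (4.1),
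$$\mathbb E_\nu(Y-y)_+\le\sum_{r\ge2}\int_{y_r}^\infty\mathbb P_\nu(N_z\ge r)\,dz\le CH(y)\sum_{r\ge2}\theta^rr^{2\kappa}\omega(\lfloor y_r\rfloor).$$
By (H3) and dominated convergence, this is $o(H(y))$.

Finally, subtract (3.6) from (3.5). For every fixed $\varepsilon\in(0,1)$,
$$\begin{aligned}\mu\,\mathbb P_\Psi(\xi_1\le n<T)&\le\mathbb E_\nu\big[(T-n)_+-(\xi_{(1)}-n)_+\big]\le\mathbb E_\nu[Y\mathbf 1_{T>n}]\\&\le\varepsilon nq_n+\mathbb E_\nu(Y-\varepsilon n)_+\le C\varepsilon H(n)+o(H(n)).\end{aligned}$$
Here $C$ does not depend on $\varepsilon$. Let $\varepsilon\to0$. ∎

*Proof of (a).* If $|f|\le\Psi$, then $|g|\le2\Psi$, so $\mathbb P_{|g|}\le2\mathbb P_\Psi$. We go through the terms of (4.4).

- The first is $o(H(n))$ by Lemma 5.1.
- The second is at most $4a(n)/\mu=O(A(n))$, by (3.6) and (5.1).
- The third is at most $2h(n)\|P^n\nu-\Psi\|=o(H(n))$, by Lemma 4.1.
- By (3.5) and Lemmas 5.1 and 4.1, both $\mathbb P_\Psi(T=j)=q_{j-1}/\mu$ and $\eta_j$ are $O(A(j))$. So the last two terms are at most $C\frac{H(n)}n\sum_{j\le n}H(j)=o(H(n))$.

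Thus $\|\mathcal R(t)f\|=o(H(t))$ uniformly. The other assertions follow from Lemma 4.3, since $e^{-\sqrt t}=o(H(t))$.

*Proof of (b).* If $h=O(H)$, then $\Delta=O(H)$ by (a).

Suppose that $h/H$ is unbounded. Choose $t_n\le n$ at which $h/H$ is at least half its supremum over $[0,n]$. Then $t_n\to\infty$ and $h(t_n)/H(t_n)\to\infty$. Also $h^H(t_n)\le2h(t_n)$, where $h^H$ is the gauge (4.2). Part (a), applied with $h^H$, gives $\Delta(t_n)\sim4h(t_n)$. So $\Delta/H$ is unbounded. ∎

## 6. Proof of Theorem 2

**Moments.** Let $f$ be a density. By Lemma 3.3,
$$\mathbb E_f[\xi_{i+1}^p\mid\mathcal F_1]\le C\,\mathbb P_f(N\ge i\mid\mathcal F_1)\le C\theta^i\qquad(i\ge1).$$
Minkowski's inequality and (3.4) then give
$$\mathbb E_f[(T-\xi_1)^p\mid\mathcal F_1]\le C,\qquad\mathbb E_fT^s\le C\|f\|_s\quad(0\le s\le p).\tag{6.1}$$
By (2.2) and Lemma 3.1, $\|\nu\|_p<\infty$. Hence $\mathbb E_\nu T^p<\infty$, and Lemma 3.4 gives the unique invariant density.

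For $p>1$, (3.6) gives $\mu h(n)\le\mathbb E_\nu(T-n)_+$, and so
$$\int\tau_{p-1}\Psi\le C\sum_{n\ge0}(1+n)^{p-2}h(n)\le C\,\mathbb E_\nu T^p<\infty.$$
For $p=1$ the bound on $\|\Psi\|_{p-1}$ is trivial.

The function $\phi(y)=\mathbb P_\nu(T>y)$ is $o(y^{-p})$. With $H(y)=(1+y)^{-p-1}$, the gauge $\phi^H$ of (4.2) is also $o(y^{-p})$. So Lemma 4.1 gives
$$\eta_n=o(n^{-p}),\qquad\sum_{i\le n}i\eta_i\le Cn^{(2-p)_+}.\tag{6.2}$$
For $p=2$, the second bound uses the last assertion of that lemma.

*Proof of (a).* Let $f$ be a density and $0\le s\le p$. By (4.5),
$$P^nf-P^n\nu=Q^nf-\mathbb P_f(T>n)P^n\nu+\sum_{j\le n}\mathbb P_f(T=j)(P^{n-j}\nu-P^n\nu).$$
Put $\varepsilon_n=n^p\sup_{i>n/2}\eta_i$, which tends to $0$. Then
$$\|P^nf-P^n\nu\|\le2\,\mathbb P_f(T>n/2)+\varepsilon_nn^{-p}\,\mathbb E_f[T\mathbf 1_{T\le n/2}].$$
For $1\le T\le n$ we have $Tn^{-p}\le(T/n)^p\le(T/n)^s$. Therefore
$$n^s\|P^nf-P^n\nu\|\le2^{1+s}\,\mathbb E_f[T^s\mathbf 1_{T>n/2}]+\varepsilon_n\,\mathbb E_fT^s.$$
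By (6.1), the right side is at most $C\|f\|_s$ and tends to $0$.

For data of zero mass, apply this to the normalized positive and negative parts and subtract. Since $\mathcal V$ is contractive, the estimate extends to real times. For general mass and $s\le p-1$, apply the result to $f-\Pi f$, using $\|\Psi\|_s<\infty$.

*Proof of (b).* Normalize $[f]_s=1$. Let $g=f-\Pi f$ and $\mathbb P=\mathbb P_{|g|}\le\mathbb P_{|f|}+\mathbb P_\Psi$. Then $\|g\|_s\le C$. By (3.3) and (3.6),
$$\mathbb P_{|f|}(\xi_1=j)=\int_{j-1}^j\|\sigma U(t)f\|\,dt\le Cj^{-s-1},\qquad\mathbb P_\Psi(\xi_1=j)=\frac{a(j-1)}\mu\le\frac{\mathbb E_\nu T^p}{\mu j^p}.$$
So $\mathbb P(\xi_1=j)\le Cj^{-s-1}$. By (6.1) and Markov's inequality,
$$\mathbb P(\xi_1\le n\le T)\le C\sum_{j=1}^n\mathbb P(\xi_1=j)(1+n-j)^{-p}\le C(n^{-p}+n^{-s-1})\le Cn^{-s-1}.$$
Here we split the sum at $n/2$ and used $p>1$ and $s+1\le p$.

Thus $\mathbb P(T=n)$ and the first two terms of (4.4) are $O(n^{-s-1})$. The third term is $O(n^{-s}n^{1-p})$, by (3.4) and (a). By (6.1), $\sum_{j\le n}j\,\mathbb P(T=j)\le Cn^{(1-s)_+}$. With (6.2), the last two terms are therefore at most
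$$Cn^{-p+(1-s)_+}+Cn^{-s-1+(2-p)_+}.$$
Since $s\le p-1$, each of these exponents is at most $-s-\min(1,p-1)$.

*Proof of (c).* By the definition of $\mathcal R$,
$$\mathcal V(t)f-\Pi f=-\langle f\rangle(I-\Pi)U(t)\Psi+(I-\Pi)U(t)f+\mathcal R(t)f.$$
The second term has norm at most $2t^{-p}\|f\|_p$. The third is bounded by (b) with $s=p-1$, since $[f]_{p-1}\le C\|f\|_p$. The first equals $\langle f\rangle(h(t)\Psi-U(t)\Psi)$, and Lemma 4.3 with $g=\Psi$ gives its norm. ∎

## 7. Proof of Theorem 3

Let $\rho$ be the uniform probability on $\mathbb S^{d-1}$, and let $\bar\sigma=\int_{\mathbb T^d}\sigma>0$. We reduce to unit speed with the identity
$$S_t^{\sigma}(x,re)=S_{rt}^{\sigma/r}(x,e)\qquad(r>0,\ |e|=1),\tag{7.1}$$
where the superscript indicates the cross-section.

### 7.1 The hypotheses of Theorem 1

Hypothesis (H1) is clear, and $\Psi=1$ is invariant because $K1=\sigma$.

For (H2), let $L^1(\Omega)\ne\{0\}$ be invariant under $\mathcal V$. It is then invariant under $U(t)\le\mathcal V(t)$, and under $K$, which is the strong limit of $(\mathcal V(t)-U(t))/t$ as $t\to0$. For $m$-a.e. $v$ the flow $x\mapsto x+tv$ is ergodic, so $\Omega=\mathbb T^d\times W$ up to a null set. Since $K\mathbf 1_\Omega>0$ on $\{\sigma>0\}\times V$, the set $W$ is conull.

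For (H3), put $M_t'\phi(x,e)=\frac1t\int_t^{2t}\phi(x+se)\,ds$. Polar coordinates and periodicity give, for all $x$ and $t\ge1$,
$$\int|M'_t\phi(x,e)|\,\rho(de)\le Ct^{-d}\int_{|y|\le2t}|\phi(x+y)|\,dy\le C\|\phi\|_{L^1(\mathbb T^d)}.$$
For a trigonometric polynomial $\phi$ with mean $\bar\phi$, dominated convergence gives $\sup_x\int|M_t'\phi-\bar\phi|\,d\rho\to0$. By density the same holds for $\sigma$. So there is a bounded function $\varepsilon(t)$ decreasing to $0$ such that $\rho\{e:M'_t\sigma(x,e)<\bar\sigma/2\}\le\varepsilon(t)$ for all $x$. By (7.1),
$$\omega(2t)\le\|k_0\|_\infty\Big(e^{-\bar\sigma t/2}+\int\varepsilon(|v|t)\,m(dv)\Big)\to0.$$

### 7.2 Long free flights

**Proposition 7.1.** *The measure $\Lambda$ is finite, and $t\int S_t\phi\to\int\phi\,d\Lambda$ for every bounded continuous $\phi$.*

*Proof.* In Steps 1–3 we take $m=\rho$. Put $M_t\sigma(x,e)=\frac1t\int_0^t\sigma(x+se)\,ds$, so that $S_t=\exp(-tM_t\sigma)$. The operator $M_t$ multiplies the Fourier coefficient of index $n\in\mathbb Z^d$ by $\chi(t\,n\cdot e)$, where
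$$\chi(a)=\int_0^1\exp(2\pi iar)\,dr,\qquad|\chi(a)|\le\min(1,1/|a|).$$
Since $\rho\{|n\cdot e|\le y\}\le Cy/|n|$, we have
$$\int|\chi(t\,n\cdot e)|^2\,\rho(de)\le\frac C{t|n|}\qquad(n\ne0).\tag{7.2}$$

*Step 1: nonresonant directions.* Fix $R\ge1$. Let $\sigma_R$ be the Fourier sum of $\sigma$ over $|n|<R$. Choose $L\ge1$ with $L^{-1}\sum_{0<|n|<R}|\hat\sigma(n)|\le\bar\sigma/4$. Put
$$Z_\zeta=\{e:|t\,\zeta\cdot e|\le L\},\qquad Z=\bigcup_{\zeta\in\mathcal P,\ |\zeta|<R}Z_\zeta.$$
For $e\notin Z$ we have $M_t\sigma_R\ge3\bar\sigma/4$. By Parseval's identity and (7.2),
$$\iint|M_t(\sigma-\sigma_R)|^2\,dx\,d\rho\le\frac{C\|\sigma\|_{L^2}^2}{Rt}.$$
Chebyshev's inequality now gives
$$\int_{Z^c}\int_{\mathbb T^d}S_t\,dx\,d\rho\le e^{-\bar\sigma t/2}+\frac{C\|\sigma\|_{L^2}^2}{\bar\sigma^2Rt},\tag{7.3}$$
with $C$ depending only on $d$. For $R=1$ the set $Z$ is empty, so $h(t)=O(1/t)$.

*Step 2: one resonance.* Fix $\zeta\in\mathcal P$. For large $t$, parametrize $Z_\zeta$ by
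$$e_t=\frac{a\,\zeta}{t|\zeta|^2}+\Big(1-\frac{a^2}{t^2|\zeta|^2}\Big)^{1/2}e',\qquad|a|\le L,\quad e'\in\mathbb S^{d-1}\cap\zeta^\perp.$$
Then $t\,\zeta\cdot e_t=a$. Under $\rho$, one coordinate has density $c_d(1-y^2)^{(d-3)/2}$. Hence, uniformly on $Z_\zeta$,
$$t\,\rho(de)=(1+o(1))\,c_d|\zeta|^{-1}\,da\,\rho_\zeta(de').$$

Let $\sigma_\zeta$ be the $1$-periodic function on $\mathbb R$ with Fourier coefficients $\hat\sigma(j\zeta)$, $j\in\mathbb Z$. Then $\sigma_\zeta(\zeta\cdot x)$ is the conditional expectation of $\sigma$ given $\zeta\cdot x\bmod1$. So $\sigma_\zeta\ge0$, and $\sigma_\zeta$ vanishes a.e. on an interval exactly when $\sigma$ vanishes a.e. on the corresponding slab. For every $t$, the conditional expectation of $M_t\sigma(\cdot,e_t)$ is
$$b_a(x)=\int_0^1\sigma_\zeta(\zeta\cdot x+ar)\,dr.$$

Since $\zeta$ is primitive, $\rho_\zeta$-a.e. $e'$ satisfies $n\cdot e'\ne0$ for all $n\in\mathbb Z^d\setminus\mathbb Z\zeta$. Fix such an $e'$ and fix $a$. Then $\chi(t\,n\cdot e_t)\to0$ for these $n$, so $M_t\sigma(\cdot,e_t)\to b_a$ in $L^2(\mathbb T^d)$. Hence $S_t(\cdot,e_t)\to0$ in measure on $\{b_a>0\}$.

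On the complement,
$$\int_{\{b_a=0\}}M_t\sigma(x,e_t)\,dx=\int_{\{b_a=0\}}b_a\,dx=0,$$
so $S_t(\cdot,e_t)=1$ a.e. there. Thus $S_t(\cdot,e_t)\to\mathbf 1_{\{b_a=0\}}$ in $L^1(\mathbb T^d)$.

For $a\neq0$, we have $b_a(x)=0$ exactly when $\sigma_\zeta$ vanishes a.e. between $\zeta\cdot x$ and $\zeta\cdot x+a$. So for a.e. $x$ the set $\{a:b_a(x)=0\}$ has length $|\zeta|\lambda_\zeta(x)$. It lies in $[-1,1]\subset[-L,L]$, because $\sigma_\zeta$ is $1$-periodic and nonzero. By dominated convergence and Fubini's theorem,
$$t\int_{Z_\zeta}\int_{\mathbb T^d}S_t\phi\,dx\,d\rho\to c_d\iint\lambda_\zeta(x)\,\phi(x,e')\,dx\,\rho_\zeta(de').\tag{7.4}$$

*Step 3: summation.* Distinct $\zeta,\zeta'\in\mathcal P$ are linearly independent, so $\rho(Z_\zeta\cap Z_{\zeta'})=O(t^{-2})$. We may therefore add (7.4) over $|\zeta|<R$.

With $\phi=1$, the bound $h(t)=O(1/t)$ shows that $\Lambda$ is finite. For general $\phi$, (7.3) shows that the directions outside $Z$ contribute at most $C\|\phi\|_\infty/R$ in the limit. Letting $R\to\infty$ proves the proposition for $m=\rho$.

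*Step 4: general $m$.* The cross-sections $\sigma$ and $\sigma/r$ have the same corridors. So by (7.1), for each $r>0$,
$$t\iint(S_t\phi)(x,re)\,dx\,\rho(de)\to\frac{c_d}r\sum_{\zeta\in\mathcal P}\iint\lambda_\zeta(x)\,\phi(x,re)\,dx\,\rho_\zeta(de).$$
By (7.1) and (7.3) with $R=1$, the left side is bounded by $\|\phi\|_\infty(te^{-\bar\sigma t/2}+C/r)$. Put $r=|v|$, integrate against $m$, and use dominated convergence. ∎

### 7.3 Conclusion

By Proposition 7.1, $th(t)\to\Lambda(E)$, so Theorem 1 applies with $H(t)=1/(1+t)$. It gives $t\Delta(t)\to4\Lambda(E)$. Combined with the proposition for $\phi=g$ and $\phi=|g|$, it also gives the limit in $L^1$.

Since $\mathcal V(t)$ is positive and $\mathcal V(t)1=1$, it is a contraction on $L^\infty$. Interpolating with $\Delta(t)=O(1/t)$ gives the $L^q$ bound.

Finally let $1<q<\infty$, and write
$$\mathcal V(t)g=U(t)g-\langle U(t)g\rangle+\mathcal R(t)f.$$
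The last term is bounded in $L^\infty$ and is $o(1/t)$ in $L^1$, so it is $o(t^{-1/q})$ in $L^q$. The constant $\langle U(t)g\rangle=O(1/t)$ is also $o(t^{-1/q})$.

For the first term, $\|U(t)g\|_{L^q}^q=\int(S_t)^q|g|^q$. Here $(S_t)^q$ is the survival probability for the cross-section $q\sigma$, which has the same corridors as $\sigma$. So Proposition 7.1 gives $t\|U(t)g\|_{L^q}^q\to\int|g|^q\,d\Lambda$. ∎
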